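\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}
\newenvironment{lproof}[1]
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof (#1).}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}

\title{Instabilities in $\mu_I$-Constant Unfoldings\\ of Corank 1 Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a family of corank $1$ multi-germs from $\C^n$ to $\C^p$, $n<p$, whose central member is finitely determined and has a one-parameter stable unfolding. Houston proved, under conditions on the numbers of branches and of multiple points, that constancy of the image Milnor number confines the instabilities to the parameter axis. We give a short proof which does not need those conditions. The family is replaced by a family of functions on the image of a single stable map. Vanishing homology is then additive for classical reasons, and a count of common roots of polynomials shows that every critical point contributes to it. No spectral sequence, group action or theory of complete intersections is used.
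\end{abstract}

\section{Introduction}

Gaffney's approach to the equisingularity of a family of mappings \cite{polar} requires the family to be \emph{excellent}. In particular, no instability may split away from the origin. Houston showed in \cite[Theorem 5.10]{houston} that the image Milnor number $\mu_I$ can rule out such splitting. His theorem concerns a finitely $\A$-determined corank $1$ multi-germ $f:(\C^n,\underline{z})\to(\C^p,0)$, $n<p$, which has a one-parameter stable unfolding. It says that, subject to a numerical side condition, the instability locus of a $\mu_I$-constant unfolding of $f$ is the parameter axis.

Our purpose is to give a simpler proof of this theorem, for all $n<p$ and without the side condition.

The original proof extends the Marar--Mond description of multiple point spaces \cite{mm} to multi-germs, shows that an image computing spectral sequence collapses, and finds its terms by a character calculation. For $p=n+1$, Gim\'enez Conejero and Nu\~no-Ballesteros \cite{gn1} later removed the extra hypotheses, including the stable unfolding. They showed that $\mu_I$ is conserved and that it is positive at every instability, and we follow this plan. Their proof of conservation is specific to hypersurfaces. Positivity is obtained in \cite{gn1} from the spectral sequence and Wall's theorem on symmetric singularities, and in \cite{gn2}, again for hypersurfaces, from a logarithmic characteristic variety. For general $p$, Gim\'enez Conejero \cite{gc} disproved Houston's conjecture that $\mu_I$-constant unfoldings are always excellent. He proved a corrected version using the spectral sequence and the isotypical components of the homology of the multiple point spaces. The stable unfolding in Houston's hypotheses allows us to do without these tools.

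In Section~\ref{sections} we regard a germ as the part of a stable map that lies over a level set of a function, a viewpoint taken from Damon and Mond \cite{dm}. Instabilities become critical points of the function. In Section~\ref{dis} the disentanglement becomes its Milnor fibre, so that conservation is just the usual additivity of vanishing homology.

Positivity is proved in Section~\ref{positivity} with a version of Marar's Euler characteristic formula \cite{marar}, which we derive directly. In general the Euler characteristic does not determine $\mu_I$, since homology can occur in both odd and even degrees. The point of our argument is that additivity allows us to perturb the function first. An explicit linear perturbation leaves only terms of one sign, so the homology never has to be calculated.

The theorem is deduced in Section~\ref{unfoldings}, as Theorem~\ref{main}, together with its corollary on excellence. Some remarks on conventions and scope end the paper. We quote only standard facts about stable maps, stratifications and Milnor fibres. No result of \cite{houston} is used, and references to that paper follow the numbering of the arXiv version.

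\section{Sections of stable maps}
\label{sections}

Maps are complex analytic and representatives of map-germs are finite. The germ of a map \emph{at} a point of the target is the multi-germ along the whole fibre. Corank $1$ means that each branch has corank at most $1$. Recall that every unfolding of a stable germ is trivial. Recall also the Mather--Gaffney criterion \cite[Theorem 4.5]{mn}: a finite germ is finitely $\A$-determined if and only if it is stable at every point of a punctured neighbourhood of the origin.

It is convenient to write the stable germs in terms of polynomials in a variable $\zeta$. Fix $c\geq 1$, the difference between the dimensions of target and source.

\begin{definition}
Let $e\geq 0$ and $m_1,\dots,m_s\geq 1$. Let $V_i$ be the space of tuples $(P_i,Q_{i1},\dots,Q_{ic})$ of polynomials such that $P_i$ is monic of degree $m_i$ with roots summing to zero, and $\deg Q_{il}<m_i$. The free coefficients are coordinates on $V_i$, so its origin is $(\zeta^{m_i},0,\dots,0)$. Put $Y=\C^e\times V_1\times\dots\times V_s$. The \emph{normal form} of type $(e;m_1,\dots,m_s)$ is the projection
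\[
\coprod_{i=1}^s\{(y,a)\in Y\times\C \mid P_i(a)=Q_{i1}(a)=\dots=Q_{ic}(a)=0\}\longrightarrow Y .
\]
\end{definition}

A branch with $m_i=1$ is an immersion. For $m_i>1$, solving the equations for the constant terms gives Morin's formulae. The classification of stable germs therefore reads as follows.

\begin{theorem}[Morin \cite{morin}, Mather \cite{mather}; see also \cite{mn}]
A corank $1$ multi-germ from $\C^N$ to $\C^{N+c}$ is stable if and only if it is $\A$-equivalent to the germ at $0$ of a normal form. The $m_i$ are the multiplicities of its branches, that is, the dimensions of their local algebras.
\end{theorem}

From now on $G$ is a stable corank $1$ multi-germ with $c\geq 1$, and $X$ is its image. We partition $X$ by stable type, that is, by the list of multiplicities of the preimages of a point. This is a Whitney stratification, see \cite[Corollary 7.5]{mn}.

\begin{lemma}
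\label{strata}
In the normal form, let $y$ be a point at which all the $Q_{il}$ are zero. Near $y$, its stratum is obtained by varying the point of $\C^e$ and moving the distinct roots of each $P_i$, keeping their multiplicities. In particular, the stratum through $0$ is $\C^e\times 0$.
\end{lemma}
\begin{proof}
The multiplicity of a preimage is its order as a common root. Since $\deg Q_{il}<m_i$, the multiplicities over a point add up to $\sum m_i$ exactly when all the $Q_{il}$ are zero. The preimages are then the roots of the $P_i$. Near $y$ their number, and hence the type, is preserved exactly when no root splits.
\end{proof}

Let $h$ be a function on the target of $G$. A point $y\in X$ is \emph{critical} if $dh$ vanishes on the tangent space to its stratum. The critical points form a closed analytic set on which $h$ is locally constant. If $h\circ G$ is a submersion, then the \emph{section} $G_{h,y}$ is the germ at $y$ of
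\[
G:(h\circ G)^{-1}(h(y))\to h^{-1}(h(y)).
\]
Thus $G$ is an unfolding of $G_{h,y}$ with parameter $h$.

\begin{lemma}[Cf.\ Section 2 of \cite{gn2}]
\label{criterion}
The section $G_{h,y}$ is stable if and only if $y$ is not a critical point of $h$.
\end{lemma}
\begin{proof}
If the section is stable, then $G$ unfolds it trivially. Hence the stratum through $y$ contains a curve through $y$ on which $h$ is a coordinate.

Conversely, put $G$ in normal form at $y$. If $dh$ is non-zero on $\C^e\times0$, then we can replace one of the coordinates of $\C^e$ by $h-h(y)$ without altering the normal form. The section is then the normal form of type $(e-1;m_1,\dots,m_s)$, which is stable.
\end{proof}

\section{Disentanglements}
\label{dis}

Let $f$ be a finitely $\A$-determined corank $1$ multi-germ with $n<p$. Its \emph{disentanglement} is the image of a stable perturbation of $f$, intersected with a small closed ball. Up to homotopy it does not depend on the choices made, see \cite{mapfib}.

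\begin{definition}[\cite{houston}]
The \emph{image Milnor number} $\mu_I(f)$ is the sum of the reduced rational Betti numbers of the disentanglement of $f$.
\end{definition}

Suppose that $h$ has no critical points in a punctured neighbourhood of $y\in X$. Take a small closed ball $B$ about $y$, a much smaller closed disc $D$ about $h(y)$, and $\delta\in\partial D$. Put
\[
E=X\cap B\cap h^{-1}(D),\qquad L=X\cap B\cap h^{-1}(\delta).
\]
Within each stratum, the fibres of $h$ over $D$ are transverse to $\partial B$. The tube $E$ is contractible, and the homotopy type of the Milnor fibre $L$ is independent of the choices and of the coordinates, see \cite{le,gm}. We define
\[
\beta(h,y)=\dim H_*(E,L;\Q)=\dim\widetilde H_*(L;\Q).
\]
This number is zero if $y$ is not critical.

\begin{lemma}
\label{dictionary}
The section $G_{h,y}$ is finitely $\A$-determined if and only if $h$ has no critical points in a punctured neighbourhood of $y$. In that case $\mu_I(G_{h,y})=\beta(h,y)$.
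\end{lemma}
\begin{proof}
The critical points near $y$ lie in the level set through $y$. So the first claim follows from Lemma~\ref{criterion} and the Mather--Gaffney criterion. By Lemma~\ref{criterion} again, the part of $G$ over $h^{-1}(\delta)$ is a stable perturbation of $G_{h,y}$. Its image in $B$ is $L$.
\end{proof}

The next result is the additivity of vanishing homology. The argument is classical: see the appendix of \cite{brieskorn} for the smooth case, and compare \cite{siersma} for singular spaces.

\begin{proposition}
\label{additivity}
Let $h_t$, $t\in(\C^q,0)$, be an analytic family of functions such that $h_0$ has no critical points in a punctured neighbourhood of $0\in X$. Fix a sufficiently small ball $B$ about $0$. Then, for all small $t$, the function $h_t$ has finitely many critical points in $B$ and
\[
\beta(h_0,0)=\sum_{y\in X\cap B}\beta(h_t,y).
\]
\end{proposition}
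\begin{proof}
Choose $B$, $D$ and $\delta$ for $h_0$, and use them to define $E_t$ and $L_t$ for $h_t$. By Whitney regularity and compactness, the transversality along $\partial B$ persists for small $t$, and the critical points of $h_t$ in $B$ tend to $0$ with $t$. These points form a compact analytic subset of the interior of $B$, so they are finite in number. Their values lie in the interior of $D$. By Thom's first isotopy lemma, $(E_t,L_t)$ is homeomorphic to $(E_0,L_0)$, and $h_t:E_t\to D$ is a fibration away from the critical values.

Choose disjoint Milnor balls about the critical points, and then small disjoint discs $D_j$ about the critical values. Join $\delta$ to points $\delta_j\in\partial D_j$ by arcs which otherwise avoid the discs and meet only at $\delta$. The union of the discs and arcs is a deformation retract of $D$. Homotopy lifting and excision give
\[
H_*(E_t,L_t)\cong\bigoplus_j H_*\bigl(E_t\cap h_t^{-1}(D_j),\,E_t\cap h_t^{-1}(\delta_j)\bigr).
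\]
Outside the Milnor balls, $h_t$ is a trivial fibration over $D_j$, again by the isotopy lemma. A second excision therefore splits the $j$th summand into the groups $H_*(E,L)$ of the critical points over $D_j$. Now take dimensions.
\end{proof}

\section{Positivity of the image Milnor number for corank 1}
\label{positivity}

We now show that every critical point makes a contribution to the sum above.

\begin{theorem}
\label{positive}
Let $X$ be the image of a stable corank $1$ multi-germ with $c\geq1$, and let $y$ be an isolated critical point of a function $h$ on $X$. Then $\beta(h,y)>0$.
\end{theorem}

The proof takes place in the normal form and needs one construction. Let $\lambda=((i_1,k_1),\dots,(i_r,k_r))$ be a sequence with $r\geq 0$, $1\leq i_j\leq s$ and $k_j\geq 1$. For $a\in\C^r$ put
\[
A_i=\prod_{j\,:\,i_j=i}(\zeta-a_j)^{k_j},\qquad 1\leq i\leq s,
\]
and define
\[
Z_\lambda=\{(y,a)\in Y\times\C^r\mid A_i\text{ divides }P_i,Q_{i1},\dots,Q_{ic}\text{ for every }i\}.
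\]
The $a_j$ need not be distinct. These are the spaces attached to partitions in \cite{mm}, but all we need to know about them can be read from the definition.

The set $Z_\lambda$ is empty unless $\deg A_i\leq m_i$ for all $i$, and we consider only the finitely many $\lambda$ for which this holds. As coordinates on $Z_\lambda$ take those of $\C^e$, the $a_j$, and the free coefficients of the quotients $P_i/A_i$ and $Q_{il}/A_i$. The only constraints are the $s$ independent linear equations saying that the roots of each $P_i$ sum to zero. Hence $Z_\lambda$ is a vector space. The projection $\pi_\lambda:Z_\lambda\to Y$ is a finite polynomial map with $\pi_\lambda^{-1}(0)=\{0\}$.

Call $\lambda$ \emph{full} if $\deg A_i=m_i$ for all $i$. In that case $P_i=A_i$ and $Q_{il}=0$ on $Z_\lambda$, and
\begin{equation}
\label{dimension}
\dim Z_\lambda=e+r-s.
\end{equation}

\begin{lemma}[Cf.\ \cite{marar}]
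\label{count}
Let $\omega_\lambda=(-1)^r/(r!\,k_1\cdots k_r)$. Then
\[
\sum_\lambda\omega_\lambda\,\#\pi_\lambda^{-1}(y)=
\begin{cases}
0,& y\in X,\\
1,& y\in Y\setminus X.
\end{cases}
\]
In particular, taking $y=0$, we have $\sum_\lambda\omega_\lambda=0$.
\end{lemma}
\begin{proof}
Take a variable $x_\xi$ for each preimage $\xi$ of $y$ under the normal form. As formal power series,
\[
\prod_\xi(1-x_\xi)=\exp\Bigl(-\sum_\xi\sum_{k\geq1}\frac{x_\xi^k}{k}\Bigr)
=\sum_\lambda\omega_\lambda\sum_{\xi_1,\dots,\xi_r}x_{\xi_1}^{k_1}\cdots x_{\xi_r}^{k_r}.
\]
Here $\lambda$ runs over all sequences, and $\xi_j$ runs over the preimages on branch $i_j$. Delete every monomial in which the exponent of some $x_\xi$ exceeds the multiplicity of $\xi$. The left side is unchanged, while the surviving terms of the inner sum on the right correspond to the points of $\pi_\lambda^{-1}(y)$. Now set all the variables equal to $1$.
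\end{proof}

Recall Milnor's formula \cite{milnor}. If $g$ has at most an isolated critical point on $(\C^d,0)$, then its Milnor fibre has Euler characteristic $1-(-1)^d\mu(g)$, and $\mu(g)>0$ exactly when $0$ is critical. This includes $d=0$, where $\mu(g)=1$ and the fibre is empty.

\begin{lproof}{of Theorem \ref{positive}}
Work in the normal form, with $y=0$. Let $b_i$ be the coefficient of $\zeta^{m_i-1}$ in $Q_{i1}$, and replace $h$ by $h+\varepsilon(b_1+\dots+b_s)$ for small $\varepsilon\neq0$. The origin remains critical, since the $b_i$ vanish on its stratum. By Proposition~\ref{additivity} it remains isolated and $\beta(h,0)$ does not increase. So we may assume that
\begin{equation}
\label{generic}
\frac{\partial h}{\partial b_i}(0)\neq0\quad\text{for all }i.
\end{equation}

Suppose that $\lambda$ is not full, say $\deg A_i<m_i$. Then $\zeta^{m_i-1}$ is a multiple of $\zeta^{\deg A_i}$, so $\pi_\lambda$ maps a coordinate line of $Z_\lambda$ isomorphically onto the $b_i$-axis. By (\ref{generic}), $h\circ\pi_\lambda$ is a submersion at $0$, and so $\mu(h\circ\pi_\lambda)=0$.

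Suppose that $\lambda$ is full, and let $(y',a)\neq0$ be a point of $Z_\lambda$ near $0$. By Lemma~\ref{strata}, letting the $a_j$ follow the roots defines a local right inverse to $\pi_\lambda$ over the stratum of $y'$, which passes through $(y',a)$. As $y'\neq0$ is not critical for $h$, the point $(y',a)$ is not critical for $h\circ\pi_\lambda$. Hence $\mu(h\circ\pi_\lambda)$ is finite.

Let $M=B\cap h^{-1}(\delta)$ be the Milnor fibre of $h$ on $Y$, so that $L=M\cap X$. By (\ref{generic}), $\chi(M)=1$. Also, $\pi_\lambda^{-1}(M)$ is a Milnor fibre of $h\circ\pi_\lambda$, because $|\pi_\lambda|^2$ may be used in place of the squared distance from $0$, see \cite[Chapter 2]{looi}. Triangulate $M$ so that $L$ is a subcomplex and every $\pi_\lambda$ is a trivial covering over every open simplex. Counting cells with Lemma~\ref{count} gives
\[
1-\chi(L)=\chi(M)-\chi(L)=\sum_\lambda\omega_\lambda\,\chi\bigl(\pi_\lambda^{-1}(M)\bigr).
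\]
Now apply Milnor's formula, the equality $\sum\omega_\lambda=0$ and (\ref{dimension}):
\begin{equation}
\label{euler}
1-\chi(L)=-\sum_\lambda\omega_\lambda(-1)^{\dim Z_\lambda}\mu(h\circ\pi_\lambda)
=(-1)^{e-s+1}\sum_{\lambda\text{ full}}\frac{\mu(h\circ\pi_\lambda)}{r!\,k_1\cdots k_r}.
\end{equation}
No term of the last sum is negative. For $\lambda=((1,m_1),\dots,(s,m_s))$ the map $\pi_\lambda$ is the inclusion of the stratum $\C^e\times0$, on which $h$ is critical at $0$, so this term is positive. Therefore $\chi(L)\neq1$ and $\beta(h,0)>0$.
\end{lproof}

The weights in (\ref{euler}), and the agreement of signs among terms with the same value of $\sum k_j$, also occur in \cite[Section 3]{houston} and in \cite{np}, where they come from characters of symmetric groups. The effect of (\ref{generic}) is that only one value of $\sum k_j$ remains.

\begin{example}
The cross-cap has $c=s=1$, $e=0$, $P=\zeta^2-v$ and $Q=b\zeta-w$. Its section by $h=b-v^k$ is the plane curve $(v,w)=(a^2,a^{2k+1})$. There are two full sequences. For one of them $Z_\lambda$ is a point. For the other it is a line on which $h\circ\pi_\lambda=-a_1^{2k}$. Thus $1-\chi(L)=\frac12+\frac12(2k-1)=k$, which is the number of nodes in a stable perturbation of the curve.
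\end{example}

\section{$\mu_I$-constant unfoldings}
\label{unfoldings}

Let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding of $f:(\C^n,\underline z)\to(\C^p,0)$ which is \emph{origin-preserving}, that is, $f_t(\underline z)=\{0\}$. We write $\mu_I(f_t)$ for the image Milnor number of $f_t$ at $0$, and $T$ for the germ of the axis $\{0\}\times\C\subset\C^p\times\C$. The \emph{instability locus} of the unfolding is the germ of the set of $(y,t)$ such that $f_t$ is not stable at $y$.

As in \cite{houston}, let $s(f_t)$ be the number of points of $f_t^{-1}(0)$. Let $d(f_t)$ be the largest number of preimages of a point under a stable perturbation of the germ of $f_t$ at $0$. Houston's side condition is that either $s\leq d$ throughout the family or both numbers are constant. It plays no part in the following theorem.

\begin{theorem}[Cf.\ Theorem 5.10 of \cite{houston}]
\label{main}
Let $f:(\C^n,\underline z)\to(\C^p,0)$, $n<p$, be a finitely $\A$-determined corank $1$ multi-germ which has a one-parameter stable unfolding. Let $F$ be any origin-preserving one-parameter unfolding of $f$ with $\mu_I(f_t)$ constant.

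Then the instability locus of $F$ is contained in $T$. It is equal to $T$ unless $f$ is stable, in which case it is empty.
\end{theorem}
\begin{proof}
Let $G(x,u)=(g_u(x),u)$ be the stable unfolding and let $X$ be its image. Like $f$, it has corank $1$. The maps
\[
G_t(x,u)=\bigl(g_u(x)+f_t(x)-f(x),\,u\bigr)
\]
form an unfolding of $G$, which must be trivial. So $\psi_t\circ G_t=G\circ\phi_t$ for analytic families of local isomorphisms $\phi_t$ and $\psi_t$ which are the identity at $t=0$. Put $h_t=u\circ\psi_t^{-1}$ and $y_t=\psi_t(0)$. Then $h_t\circ G=u\circ\phi_t^{-1}$ is a submersion. Since $G_t(x,0)=(f_t(x),0)$, the germ of $f_t$ at a point $y$ is $\A$-equivalent to the section of $G$ by $h_t$ at $\psi_t(y,0)$.

By Lemma~\ref{dictionary} and Proposition~\ref{additivity}, there is a ball $B$ such that, for all small $t$,
\begin{equation}
\label{conservation}
\mu_I(f)=\mu_I(f_t)+\sum_{y\in X\cap B,\ y\neq y_t}\beta(h_t,y).
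\end{equation}
As $\mu_I(f_t)$ is constant, the sum is zero. By Theorem~\ref{positive}, $h_t$ has no critical point in $B$ other than possibly $y_t$. By Lemma~\ref{criterion}, $f_t$ is therefore stable at $y$ for all $(y,t)$ near $(0,0)$ with $y\neq0$.

Finally, by Lemmas~\ref{criterion} and~\ref{dictionary} and Theorem~\ref{positive}, $f_t$ is unstable at $0$ if and only if $\mu_I(f_t)>0$. This condition does not depend on $t$.
\end{proof}

A stable germ is \emph{$0$-stable} if its stratum is a point. The unfolding $F$ is \emph{excellent} if, for a small representative and all $t$, we have $f_t^{-1}(0)=\underline z$, and away from $0$ the map $f_t$ is stable and has no $0$-stable points. The proof above also leads to Houston's corollary on excellence.

\begin{corollary}[Cf.\ Corollary 5.11 of \cite{houston}]
\label{excellent}
In Theorem~\ref{main}, suppose that $f$ is unstable, or that $s(f_t)$ and $d(f_t)$ are constant. Then $F$ is excellent.
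\end{corollary}
\begin{proof}
Let $S$ be the stratum of $X$ through $0$. We claim that $y_t\in S$. If $f$ is unstable, then $h_0|S$ has an isolated critical point at $0$. Hence $h_t|S$ has a critical point near $0$, and this can only be $y_t$. If $f$ is stable, then so is $f_t$, and the normal form shows that $d(f_t)$ is the sum of the multiplicities over $y_t$. So $y_t$ and $0$ have the same total multiplicity and the same number of preimages. As in Lemma~\ref{strata}, this gives $y_t\in S$.

It follows that $s(f_t)$ is constant, so $f_t^{-1}(0)=\underline z$.

A $0$-stable point of $f_t$ away from $0$ corresponds to a zero of $h_t$, other than $y_t$, on a one-dimensional stratum of $X$. Let $\nu:(\C,0)\to(X,0)$ be the normalisation of a branch of the closure of such a stratum. Either this branch is $S$ or $S=\{0\}$, so in both cases $y_t=\nu(\tau_t)$ for some small $\tau_t$. The function $\gamma_t=h_t\circ\nu$ vanishes at $\tau_t$, and its derivative has no zero other than possibly $\tau_t$. Let $k$ be the order of $\gamma_0$ at $0$. By Rouch\'e's theorem, $\gamma_t$ has $k$ zeros near $0$ and $\gamma_t'$ has $k-1$, counted with multiplicity. Hence $\gamma_t$ has order $k$ at $\tau_t$ and has no other zero.
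\end{proof}

\section{Concluding remarks}

\begin{remark}
We have computed $\mu_I(f_t)$ along the whole of $f_t^{-1}(0)$. Theorem~\ref{main} also holds if one assumes instead that the image Milnor number $\mu_I(f_t;\underline z)$ of the germ along $\underline z$ is constant.

To see this, put $G$ in normal form at $y_t$. Let $X'\subset X$ be the image of the branches corresponding to $\underline z$, with its own, coarser, stratification by stable type. The other branches meet each stratum $\Sigma$ of $X'$ in a subset of smaller dimension. So the linear forms $\ell$ for which $(h_t+\ell)|\Sigma$ is critical somewhere on that subset depend on fewer than $\dim Y$ parameters. For small generic $\ell$, therefore, $X$ and $X'$ coincide near each critical point of $h_t+\ell$ on $X'$. Proposition~\ref{additivity}, applied to both spaces, gives $\mu_I(f_t;\underline z)\leq\mu_I(f_t)$. Equation (\ref{conservation}), which did not use constancy, gives $\mu_I(f_t)\leq\mu_I(f)$. Hence $\mu_I(f_t)$ is constant too.
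\end{remark}

\begin{remark}
The instability locus in Theorem~\ref{main} can equally be read as the set where $F$ itself is unstable. If $f_t$ is stable at $y$, then $F$ is stable at $(y,t)$. If $f$ is unstable, then $F$ cannot be stable at a point of $T$. Otherwise Lemma~\ref{criterion} would make $T$ a curve of critical points of the function $t$ on the image of $F$, although $t$ is not constant on $T$.
\end{remark}

\begin{remark}
For stable $f$ some condition is needed in Corollary~\ref{excellent}. The family $f_t(x,y)=(x,y^2,(x-t)y)$ has $\mu_I(f_t)=0$, yet its cross-cap leaves the origin. Since $s(f_t)\leq d(f_t)$ here, such families must also be excluded from \cite[Theorem 5.7]{houston}. That separate statement concerns $0$-stable points of germs which need not have a one-parameter stable unfolding. Our method does not apply to such germs, and for them we refer to \cite{gn1,gc}.
\end{remark}

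\end{document}
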